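\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Commuting operators in tomography]{Commuting differential operators and the incomplete data problems of tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular value decomposition of a tomographic transform tells us which features of an object can be recovered from incomplete data. It has been known only for a few very symmetric geometries.

We show that the commutativity found by Slepian, Landau and Pollak for time-and-band limiting holds for the transforms of tomography when the object and the data are bounded by two disjoint quadrics. This covers the limited angle and exterior problems for $k$-planes in $\R^n$, the interior problem in the plane, and X-rays from sources on a conic whose plane avoids the object. For generic quadrics there are $n$ commuting second order operators, and the singular functions are products of solutions of one ordinary differential equation. For the exterior Radon transform between any two nested ellipsoids we obtain an exact formula for every singular value, and its size up to polynomial factors.
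\end{abstract}

\maketitle

\section{Introduction}

The two subjects joined in the title are first recalled informally. The results are described in the last part of the section.

\subsection{Commuting integral and differential operators}

The eigenvalues of the time-and-band limiting operator are so tightly clustered that the operator is of little use for computing its own eigenfunctions. The Bell Labs group got around this with a second order operator that commutes with it \cite{SP,S,SV}.

The wish to extend this fact, with limited angle tomography in mind, led Duistermaat and Gr\"unbaum to the bispectral problem \cite{DG}. Many new commuting pairs in one variable came out of it. Gr\"unbaum \cite{G} treats deformations of the Bessel kernel, and general theorems are proved in \cite{CY,CGYZ}. These kernels do not come from imaging, and the introduction of \cite{G} poses the challenge of finding commuting differential operators for transforms that do.

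\subsection{Tomography with incomplete data}

The $k$-plane transform $R$ integrates a function on $\R^n$ over planes of dimension $k$. It is the X-ray transform for $k=1$ and the Radon transform for $k=n-1$. In the \emph{limited angle} problem only some directions are measured. In the \emph{exterior} problem one measures the planes that miss an obstacle, and in the \emph{interior} problem those that meet a region of interest. See \cite[Chapter VI]{N}.

For complete data on a ball the singular value decomposition is classical \cite{Co,Da1,M1}. Maass \cite{M2} derived such decompositions from intertwining differential operators, one angular harmonic at a time, and partial differential operators are used for the disc in \cite{Mo,MMZ}. The planar limited angle problem was reduced to Slepian's discrete sequences in \cite{Da2,Lo}. For the exterior problem \cite{Pe,Q1} and the interior problem \cite{M3} there are explicit decompositions which assume rotational symmetry and allow unbounded support. Truncated fan-beam data are studied in \cite{LR}. In one variable, commuting operators are known for truncated Hilbert transforms \cite{Kat,AK}.

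\subsection{Statement of the new results}

Let $1\le k\le n-1$. We treat four problems.
\begin{enumerate}
\item The object lies in an ellipsoid, and the directions of the $k$-planes are limited by a nondegenerate quadratic cone. One may instead take the $k$-planes that meet, or that miss, a second ellipsoid disjoint from the first.
\item The object lies in an ellipsoid of $\R^3$, and the X-ray sources lie on a conic whose plane avoids it.
\item The exterior problem for $k$-planes, with the object in the shell between any two nested ellipsoids.
\item The interior problem in the plane, for any two nested ellipses.
\end{enumerate}
In each case we use $L^2$ spaces with explicit weights, and prove that the normal operator commutes with a commutative family of second order operators with discrete joint spectrum. For generic quadrics this family, together with the reflection symmetries, determines the singular functions, and it gives them by separation of variables. These are Theorems \ref{one}--\ref{four}.

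As an illustration take the Radon transform on the shell between the unit sphere and the ellipsoid $\sum x_i^2/\beta_i=1$, where $0<\beta_i<1$. Put $A=1-|x|^2$, $Q=1-\sum x_i^2/\beta_i$, $W=|Q|^{(n-1)/2}$ and $\beta=\operatorname{diag}(\beta_i)$. Up to additive constants, two members of the family are
\begin{gather*}
W^{-1}\operatorname{div}\big(WA\,(xx^T-\beta)\nabla\big)+n(n+1)A,\\
W^{-1}\operatorname{div}\big(WQ\,(xx^T-I)\nabla\big)+n(n+1)Q.
\end{gather*}
Theorem \ref{values} shows that each singular value is a fixed constant times the ratio of the two end values of a solution of an ordinary differential equation. Its logarithm is a hyperelliptic integral, with an error that is logarithmic in the frequency, uniformly over the whole spectrum.

Everything follows from the projective invariance of $R$ \cite{GGG} and two conjugation formulas, one for each quadric. The closest antecedent I know is due to Faou and Le H\'enaff \cite{FL}, who found one second order operator that commutes with Fourier concentration between two quadrics. The separation of variables uses Jacobi's coordinates in the manner of Sklyanin \cite{Sk}. For the Zernike operator on the disc such a separation appears in \cite{APWY}.

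\section{The $k$-plane transform and a pair of quadrics}

Let $X$ be a real $(n+1)\times m$ matrix of rank $m$, with rows numbered $0,\dots,n$. Its columns span an $(m-1)$-plane of projective space. A function has \emph{weight} $c$ if $F(Xg)=|\det g|^{-c}F(X)$ for $g\in GL_m(\R)$. We regard it as a function of an affine plane $P$ by taking the columns
\[
(1,p),\ (0,\theta_1),\dots,(0,\theta_{m-1}).
\]
Here $p$ is the point of $P$ nearest to the origin, and the $\theta_a$ are an orthonormal basis of its direction. For $m=1$ this is the chart $x_0=1$.

The operators $e_{ij}=\sum_aX_{ia}\,\partial/\partial X_{ja}$ preserve weights, and $\sum e_{ii}=-mc$ on weight $c$. As operators on functions of $P$ they have smooth coefficients, polynomial in $c$. Functions of weight $n+1$ are densities on the Grassmannian, so their integral against the Euclidean invariant measure $dP$ is $SL_{n+1}$-invariant. For the resulting pairing of the weights $c$ and $n+1-c$, the transpose of $e_{ij}$ is
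\begin{equation}\label{transp}
e_{ij}^\dagger=-e_{ij}-m\delta_{ij}.
\end{equation}

Give a function $f$ on points the weight $k+1$. Its $k$-plane transform is
\[
Rf(X)=\tfrac12\int_{S^k}f(Xv)\,dv,\qquad m=k+1.
\]
Thus $Rf$ has weight $1$, and $Re_{ij}=e_{ij}R$. A projective change of coordinates alters $R$ only by explicit positive factors.

Let $\eps_0=1$ and $\eps_1=\dots=\eps_n=-1$. Take $\beta_0\in\{0,1\}$ and nonzero real $\beta_1,\dots,\beta_n$. With $\eps=\operatorname{diag}(\eps_i)$ and $q=\operatorname{diag}(\eps_i/\beta_i)$, put
\[
A(X)=(-1)^{m-1}\det(X^T\eps X),\qquad Q(X)=(-1)^{m-1}\beta_0\det(X^TqX).
\]
By the Cauchy--Binet formula $Q$ is a polynomial in $\beta_0$, which defines it for $\beta_0=0$. We have $A(P)=1-|p|^2$, so $A>0$ describes the planes that meet the open unit ball. On points,
\[
A=1-|x|^2,\qquad Q=1-\beta_0\sum_{i=1}^n x_i^2/\beta_i .
\]
If $\beta_0=1$, the equation $Q(P)=0$ says that $P$ is tangent to the quadric $Q(x)=0$. If $\beta_0=0$, it says that the direction of $P$ is tangent to the cone $\sum x_i^2/\beta_i=0$; for a line, that the direction lies on the cone.

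We work in one of two positions.
\begin{enumerate}
\item[(a)] None of $\beta_1,\dots,\beta_n$ lies in $[0,1]$. Then $Q>0$ on the closed unit ball.
\item[(b)] $\beta_0=1$ and $0<\beta_1,\dots,\beta_n<1$. Then $K=\{Q\ge0\}$ is an ellipsoid inside the ball.
\end{enumerate}
These are normal forms. Two real quadratic forms in at least three variables with no common nontrivial zero have a definite linear combination \cite{Ca}, so they can be diagonalized together. Hence an ellipsoid and a nondegenerate quadric that misses its boundary are projectively equivalent to our pair with $\beta_0=1$. On the unit sphere $Q=\sum(1-1/\beta_i)x_i^2$ has no zero, which leaves (a) or (b). An ellipsoid and a nondegenerate cone of directions are brought to (a), with $\beta_0=0$, by an affine map and a common rescaling of the $\beta_i$.

Finally, let $u$ be smooth on the closed ball, and let $\alpha=(c-k-1)/2$ have real part greater than $-1$. Then
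\begin{equation}\label{T}
\begin{gathered}
R(A_+^\alpha u)=A_+^{(c-1)/2}\,Tu,\\
Tu(P)=\int_{|v|<1}(1-|v|^2)^\alpha\, u\big(p+\sqrt{A(P)}\,v\big)\,dv,
\end{gathered}
\end{equation}
where $v$ runs over the direction of $P$. Both $u$ and $Tu$ have weight $c$. By Whitney's theorem \cite{Wh}, a smooth function that is even in one variable is a smooth function of its square and of the other variables. So $Tu$ is smooth on $\{A\ge0\}$.

\section{The operators attached to the pair}

For $0\le i\le n$ and a real parameter $t$ set
\[
\mu_i=t+(1-t)\beta_i,\qquad h_i=\frac{1-\beta_i}{\mu_i},\qquad M=\prod_i\mu_i,\qquad \eta=\sum_ih_i=\frac{M'}{M}.
\]
Note that $h_i-h_j=(\beta_j-\beta_i)/\mu_i\mu_j$. The operators
\[
U_{ij}=\eps_ie_{ij}-\eps_je_{ji},\qquad V_{ij}=\eps_j\beta_je_{ij}-\eps_i\beta_ie_{ji}
\]
are infinitesimal symmetries of the two quadrics: $U_{ij}A=0$ and $V_{ij}Q=0$. Define
\[
S=\sum_{i<j}\frac{V_{ij}U_{ij}}{\mu_i\mu_j},\qquad
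\widetilde S=\sum_{i<j}\frac{U_{ij}V_{ij}}{\mu_i\mu_j},\qquad H=\sum_ih_ie_{ii}.
\]
Our family is
\begin{equation}\label{L}
L_{c,d}(t)=S+dH,\quad\text{acting on functions of weight }c.
\end{equation}
The same formula serves on points and on planes of any dimension. From $[U_{ij},V_{ij}]=(\beta_j-\beta_i)(e_{ii}-e_{jj})$ and \eqref{transp} we get
\begin{equation}\label{SS}
\begin{gathered}
\widetilde S=S+(n+1)H+mc\eta\quad\text{on weight }c,\\
L_{c,d}^\dagger=\widetilde S-dH-md\eta .
\end{gathered}
\end{equation}

\subsection{Two conjugation formulas}

Let $\Gamma=X(X^T\eps X)^{-1}X^T$. Then $\Gamma\eps X=X$ and $e_{ij}\log|A|=2\eps_j\Gamma_{ij}$. Hence $V_{ij}\log|A|=2(\beta_j-\beta_i)\Gamma_{ij}$, and
\[
\sum_{i<j}\frac{(V_{ij}\log|A|)\,U_{ij}}{\mu_i\mu_j}=2\sum_{i,j}(h_i-h_j)\Gamma_{ij}\eps_ie_{ij}.
\]
With $h=\operatorname{diag}(h_i)$, the last sum differentiates in the direction
\[
\Gamma\eps hX-hX=Xg-hX,\qquad g=(X^T\eps X)^{-1}X^T\eps hX .
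\]
On weight $c$ the derivative in the direction $Xg$ is multiplication by $-c\operatorname{tr}g$, and $2\operatorname{tr}g=H\log|A|$. So on weight $c$
\[
\sum_{i<j}\frac{(V_{ij}\log|A|)\,U_{ij}}{\mu_i\mu_j}=-2H-c\,(H\log|A|).
\]
Now form $\Gamma$ with $q$ in place of $\eps$. Then $U_{ij}\log|Q|=2q_iq_j(\beta_i-\beta_j)\Gamma_{ij}$ and $q_iq_jV_{ij}=q_ie_{ij}-q_je_{ji}$. The same computation gives
\[
\sum_{i<j}\frac{(U_{ij}\log|Q|)\,V_{ij}}{\mu_i\mu_j}=2H+c\,(H\log|Q|)
\]
for every real $\beta_0\neq0$, and by continuity for $\beta_0=0$.

Since $U_{ij}$ commutes with $A$ and $V_{ij}$ with $Q$, we conclude that for $F$ of weight $c$, away from the zeros of $A$ and $Q$,
\begin{align*}
(S+cH)(|A|^sF)&=|A|^s\,(S+(c-2s)H)F,\\
(\widetilde S-cH)(|Q|^sF)&=|Q|^s\,(\widetilde S-(c-2s)H)F.
\end{align*}
Put
\[
\alpha=\frac{c-d}2,\qquad\gamma=\frac{c+d-n-1}2 .
\]
Use the first identity with $s=\alpha$, and the second on weight $d$ with $s=\gamma$. By \eqref{SS} they read
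\begin{equation}\label{conj}
L_{d,c}\,|A|^\alpha=|A|^\alpha L_{c,d},\qquad L_{c,d}^\dagger\,|Q|^\gamma=|Q|^\gamma L_{d,c}.
\end{equation}

\subsection{Symmetry and intertwining}

By \eqref{conj}, $L_{c,d}$ is formally symmetric for the density $|A|^\alpha|Q|^\gamma$. Let $\mathcal O$ be one of the sets $\{A>0,\ \pm Q>0\}$, and let $u,v$ be smooth on $\{A\ge0\}$. When $\operatorname{Re}c$ is large, the density extended by zero outside $\mathcal O$ is $C^2$ with compact support. Therefore
\begin{equation}\label{sym}
\int_{\mathcal O}(L_{c,d}u)\,v\;A^\alpha|Q|^\gamma\,dP=\int_{\mathcal O}u\,(L_{c,d}v)\;A^\alpha|Q|^\gamma\,dP .
\end{equation}
Keep $u,v$ fixed as functions of $P$. Both sides are holomorphic in $c$ on any open right half-plane where the density is integrable, so the identity persists there. It also holds at $\gamma=0$ when $\alpha>-1$, by dominated convergence.

Next let $d=k+1$. For large $\operatorname{Re}c$ we may apply $RL_{k+1,c}=L_{1,c}R$ to $A_+^\alpha u$. Using the first formula of \eqref{conj} on points and on planes, we obtain
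\begin{equation}\label{int}
T\,L_{c,k+1}(t)=L_{c,1}(t)\,T .
\end{equation}
By \eqref{T} this continues analytically to $\operatorname{Re}\alpha>-1$.

\subsection{Polarity}

Suppose that $\beta_0=1$ and all $\beta_i>0$. A function of weight $1$ on hyperplanes $\sum_{i=0}^n\xi_ix_i=0$ is an even function of $\xi$ of degree $-1$. On it $e_{ij}=-\xi_j\partial/\partial\xi_i-\delta_{ij}$. Attach to the point $w$ the hyperplane $P_w$ with $\xi_i=\eps_iw_i/\sqrt{\beta_i}$. In the variable $w$, the operators $U_{ij}$, $V_{ij}$ and $H$ become
\[
\eps_i\eps_j(\beta_i\beta_j)^{-1/2}V_{ij},\qquad \eps_i\eps_j(\beta_i\beta_j)^{1/2}U_{ij},\qquad -H-\eta .
\]
So $L_{1,n}$ on hyperplanes becomes the following operator on points:
\begin{equation}\label{polar}
L_{n,n}^\dagger=L_{1,1}-(n-1)\eta=|Q|^{(n-1)/2}L_{n,n}|Q|^{-(n-1)/2}.
\end{equation}
The hyperplane $P_w$ meets the open unit ball exactly when $Q(w)<0$. It misses the ellipsoid $\{Q\ge0\}$ exactly when $A(w)>0$.

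\section{Separation of variables and completeness}

\subsection{The ordinary differential equation}

Let $m=1$, write $L=L_{c,d}$, and put
\[
E(t,x)=\sum_{i=0}^n\frac{\eps_ix_i^2}{\mu_i},\qquad F(t)=\sum_{j=0}^n\frac{\eps_j\beta_j\partial_j^2}{\mu_j}.
\]
We have $S=\sum_{i,j}\beta_j(\eps_i\eps_je_{ij}^2-e_{ij}e_{ji})/\mu_i\mu_j$. On points $e_{ij}^2=x_i^2\partial_j^2+\delta_{ij}e_{ii}$ and $e_{ij}e_{ji}=e_{ii}(e_{jj}+1-\delta_{ij})$. Thus
\[
S=EF+2\sum_i\frac{\beta_ie_{ii}}{\mu_i^2}-\Big(\sum_i\frac{e_{ii}}{\mu_i}\Big)\Big(\sum_j\frac{\beta_j(e_{jj}+1)}{\mu_j}\Big).
\]
Substituting $1/\mu_i=1+(1-t)h_i$, $\beta_i/\mu_i=1-th_i$, $h_i'=-h_i^2$ and $\sum e_{ii}=-c$ gives
\begin{multline}\label{normal}
L(t)+c(c+1-n+t\eta)=EF+t(1-t)(H^2+2H'+\eta H)\\
+2\big[(1+\gamma)(1-t)-(1+\alpha)t\big]H .
\end{multline}
In particular, writing $\xi_i$ for $\partial_i$, with $\sum_{i=0}^nx_i\xi_i=0$, the principal parts of $L(1)$ and of $(\mu_0L)(0)$ are respectively
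\begin{equation}\label{symbols}
A(x)\Big(\beta_0\xi_0^2-\sum_{i\ge1}\beta_i\xi_i^2\Big),\qquad Q(x)\Big(\xi_0^2-\sum_{i\ge1}\xi_i^2\Big).
\end{equation}

On an interval without zeros of $M$, call $x(t)$ a \emph{coordinate curve} if $x_i(t)=\omega_i|\mu_i(t)|^{1/2}$ for constants $\omega_0,\dots,\omega_n$ and $E(t,x(t))=0$. For $y(t)=u(x(t))$ we have $2y'=Hu$ and $4y''=(H^2+2H')u$. Hence \eqref{normal}, applied to $u$ and evaluated at $x(t)$, equals
\[
\mathcal Dy=4t(1-t)\Big[y''+\Big(\frac\eta2+\frac{1+\gamma}t+\frac{1+\alpha}{t-1}\Big)y'\Big].
\]
If $u$ is a joint eigenfunction of the $L(t)$, let $\Lambda(t)$ be its eigenvalue for the left side of \eqref{normal}. This is a rational function, and along every coordinate curve
\begin{equation}\label{ode}
\mathcal Dy=\Lambda(t)\,y .
\end{equation}

\subsection{Commutativity and simplicity}\label{simple}

Assume (a) or (b), with $\beta_1,\dots,\beta_n$ distinct. Let $t_i=\beta_i/(\beta_i-1)$ be the zero of $\mu_i$. In the identity
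\[
\frac{\mu_0E(t,x)}{1-t}=\frac{A(x)}{1-t}+\sum_{i=1}^n\frac{\beta_i-\beta_0}{\beta_i-1}\,\frac{x_i^2}{t_i-t}
\]
all the ratios $(\beta_i-\beta_0)/(\beta_i-1)$ are positive. So for $x$ in the positive orthant of the ball, $E(\cdot,x)$ has one zero $z_j$ in each of the $n$ gaps between the points $t_1,\dots,t_n,1$. Conversely, the residues recover $x$ from any such $z$. We may take the homogeneous coordinates
\begin{equation}\label{coords}
x_i^2=C_i\prod_{j=1}^n\mu_i(z_j),\qquad 0\le i\le n,
\end{equation}
with constants $C_i$. Each $z_j$-line is then a coordinate curve. In position (b) all $t_i$ are negative, and the shell $\{A>0,\ Q<0\}$ corresponds to $0<z_n<1$.

By \eqref{L}, $M(t)L(t)$ is a scalar polynomial plus a sum $\sum_{r=0}^{n-1}t^rL_r$. The previous subsection shows that $\sum_rz_j^rL_r$ is a second order operator $\mathcal D_j$ in the variable $z_j$ alone. In particular the principal parts of the $L_r$ are functionally independent. For $j\neq l$,
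\[
0=[\mathcal D_j,\mathcal D_l]=\sum_{r,s}z_j^rz_l^s\,[L_r,L_s],
\]
and for $j=l$ the sum vanishes by antisymmetry. The Vandermonde matrix is invertible, so $[L_r,L_s]=0$. This is a standard argument, see \cite{ER}. By analyticity in $x$ and continuity in $\beta$, the operators $L(t)$ commute on all of projective space, also when some $\beta_i$ coincide.

Call a joint eigenfunction \emph{pure} if it is even or odd in each of $x_1,\dots,x_n$. The reflections commute with $L(t)$, so the pure eigenfunctions span every joint eigenspace. Let the $\beta_i$ again be distinct, and let $u$ be pure and smooth on the closed ball in case (a), or on the closed shell in case (b).

The exponents of \eqref{ode} at $t_i$ are $0$ and $1/2$. If the range of $z_j$ ends at $t_i$, the parity of $u$ in $x_i$ therefore singles out one solution $y_j$ up to a factor. The only other range is $0<z_n<1$ in case (b), where we shall have $\alpha\ge0$. The exponents at $1$ are $0$ and $-\alpha$, so boundedness singles out $y_n$. Hence
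\begin{equation}\label{product}
u(x(z))=y_1(z_1)\cdots y_n(z_n),
\end{equation}
and $u$ is determined up to a factor by $\Lambda$ and its parities.

\subsection{Completeness}

Let $\overline D$ be a compact manifold with boundary, and let $\rho_a$ be defining functions of its boundary components. Let $W$ be a smooth positive density times $\prod\rho_a^{\nu_a/2-1}$, with positive integers $\nu_a$. Consider a commutative family $L(t)$ of real second order operators with smooth coefficients, symmetric on $C^\infty(\overline D)\subset L^2(D,W)$. We make two assumptions.
\begin{enumerate}
\item[(i)] Some linear combination $Z$ of the $L(t)$ has principal part $-G$, with $G$ positive definite in the interior. Where $\rho_a=0$, the kernel of $G$ is spanned by $d\rho_a$, and $G(d\rho_a)/\rho_a$ has a positive limit.
\item[(ii)] $T$ is a bounded operator from $L^2(D,W)$ to a Hilbert space, and $\langle TL(t)u,Tv\rangle=\langle Tu,TL(t)v\rangle$ for $u,v\in C^\infty(\overline D)$.
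\end{enumerate}
Given the rest of (i), its last condition says that $\det G$ vanishes exactly to first order.

The closed manifold
\[
\widetilde D=\{(x,(v_a)):\ x\in\overline D,\ v_a\in\R^{\nu_a},\ |v_a|^2=\rho_a(x)\}
\]
carries an action of $\prod O(\nu_a)$. By Whitney's theorem its smooth invariant functions are the elements of $C^\infty(\overline D)$. The product of $W$ with the uniform probabilities on the spheres is a smooth positive density on $\widetilde D$.

In coordinates $(\rho,x')$ near the boundary, with dual variables $(\tau,\xi')$, condition (i) gives
\[
G=4g\rho\tau^2+2\rho\tau\,b\cdot\xi'+G_0(\xi'),\qquad g>0,\quad G_0>0.
\]
If $\zeta$ is dual to $v$, the form $g|\zeta|^2+(v\cdot\zeta)(b\cdot\xi')+G_0(\xi')$ is smooth, invariant and positive definite near $v=0$. It agrees with $G$ on differentials of invariant functions. On the spheres that do not collapse we add round metrics. A partition of unity on $\overline D$ then gives an invariant Riemannian metric on $\widetilde D$ with the same property.

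By symmetry $Z=-W^{-1}\operatorname{div}(WG\nabla)+Z1$. So $Z$ is the restriction to invariant functions of an invariant symmetric elliptic operator on $\widetilde D$. Its eigenspaces in $C^\infty(\overline D)$ are thus finite dimensional, and their sum is dense in $L^2(D,W)$. The $L(t)$ preserve these spaces and split them into joint eigenspaces. By (ii), $\langle Tu,Tv\rangle=0$ when $u,v$ lie in different joint eigenspaces. We have proved the following.

\begin{lemma}\label{complete}
Under \textup{(i)} and \textup{(ii)}, $L^2(D,W)$ is the orthogonal sum of finite dimensional joint eigenspaces of the $L(t)$. They consist of functions smooth on $\overline D$, and $T^*T$ preserves each of them.
\end{lemma}

We express this conclusion by saying that $T^*T$ \emph{commutes with the family}. It implies that each $L(t)$ is essentially self-adjoint on $C^\infty(\overline D)$ and that its spectral projections commute with $T^*T$.

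\section{Commuting differential operators}

Let $D$ be the support of the object and $\Sigma$ the set of measured planes. On planes the density in \eqref{sym}, with $d=1$, is $A^{(c-1)/2}|Q|^{(c-n)/2}$. The choice $c=n$ turns its second factor into a sharp cutoff. For $f=A^\alpha u$ with $\alpha=(n-k-1)/2$, the corresponding norms are
\begin{equation}\label{norms}
\begin{aligned}
\|u\|^2&=\int_Du^2A^\alpha|Q|^{k/2}dx=\int_Df^2A^{-\alpha}|Q|^{k/2}dx,\\
\|Tu\|^2&=\int_\Sigma(Tu)^2A^{(n-1)/2}dP=\int_\Sigma(Rf)^2A^{-(n-1)/2}dP .
\end{aligned}
\end{equation}
For $k=n-1$ and $\beta_0=0$ these are the usual norms for the Radon transform on a ball.

The Cauchy--Schwarz inequality in \eqref{T} gives $A^{(c-1)/2}(Tu)^2\le C\,R(A_+^\alpha u^2)$. After integration,
\begin{equation}\label{bound}
\|Tu\|^2\le C\int_Du^2A^\alpha\,\varpi\,dx,
\end{equation}
where $\varpi(x)$ is the measure of the set of directions of the planes of $\Sigma$ through $x$.

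\subsection{First example: limited angle.}

Take position (a) and $c=n$. Let $D$ be the unit ball and $\Sigma$ either of the sets $\{A>0,\ \pm Q>0\}$. For $\beta_0=0$ this is the limited angle problem. For $\beta_0=1$ it includes the planes that meet, or miss, a second ellipsoid away from the object.

The family $L_{n,k+1}(t)$ is symmetric by \eqref{sym}. The operator $T$ is bounded by \eqref{bound}, and the rest of (ii) follows from \eqref{int} and from \eqref{sym} on planes. For $Z=(\mu_0L)(0)$, formula \eqref{symbols} gives $G=Q\,(|\xi|^2-(x\cdot\xi)^2)$ in the affine chart. So (i) holds, and $\nu=n-k+1$.

Since $T^*T$ commutes with the reflections, Lemma \ref{complete} and Section \ref{simple} yield our first result.

\begin{theorem}\label{one}
In position \textup{(a)}, for $1\le k\le n-1$ and either choice of $\Sigma$, the $k$-plane transform is bounded for the norms \eqref{norms}, and $T^*T$ commutes with the family $L_{n,k+1}(t)$. If $\beta_1,\dots,\beta_n$ are distinct, every pure joint eigenfunction $u$ is a product \eqref{product}, and the functions $A^\alpha u$ form, up to scalar factors, a complete orthogonal system of singular functions.
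\end{theorem}

\subsection{Second example: sources on a conic.}

Let $n=3$ and $k=1$, and let the sources fill a nondegenerate conic whose plane misses the closed ellipsoid containing the object. Circular tomosynthesis is of this kind. Sending the plane to infinity, we reach position (a) with $\beta_0=0$. The measured lines are those whose direction satisfies $Q=\sum\theta_i^2/\beta_i=0$.

The zeros of $Q$ on the sphere are simple, so \eqref{sym} holds on lines, with $d=1$, for all $c>1$. Multiply it by $(c-1)/2$ and let $c\downarrow1$. Since $\frac{c-1}2Q_+^{(c-3)/2}\to\delta(Q)$, the family $L_{1,1}(t)$ is symmetric for the measure $\delta(Q)\,dP$ on $\{A>0\}$.

We therefore take $c=1$ and $f=A^{-1/2}u$, with the squared norms
\begin{equation}\label{norms2}
\int_{|x|<1}f^2A^{1/2}dx,\qquad\int(Rf)^2\,\delta(Q)\,dP .
\end{equation}
Estimate \eqref{bound} holds with $\varpi$ constant. The argument of the first example applies, now with $\nu=1$.

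\begin{theorem}\label{two}
For X-rays with sources on the conic, the conclusions of Theorem \ref{one} hold for the norms \eqref{norms2} and the family $L_{1,2}(t)$, with $\alpha=-1/2$.
\end{theorem}

\subsection{Third example: the exterior problem.}

Take position (b) and $c=n$. Let $D$ be the shell between $K$ and the unit sphere, and let $\Sigma$ consist of the planes that meet the ball and miss $K$. Both sets are described by $A>0$, $Q<0$. To use \eqref{int} we extend $u$ smoothly into $K$, which does not affect $Tu$ on $\Sigma$. As in the first example, the family is symmetric and the identity in (ii) holds.

To estimate $\varpi$, map $K$ linearly onto the unit ball. This changes the measure on directions by a bounded factor. The image $x'$ of $x$ has $|x'|^2=1+|Q(x)|$. A plane through $x'$ misses the ball only if the projection of $x'$ on its direction is shorter than $|Q(x)|^{1/2}$. Hence $\varpi\le C|Q|^{k/2}$, and $T$ is bounded.

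For $Z=L(1)-L(0)$, formula \eqref{symbols} can be rearranged as
\begin{multline*}
G=A|Q|\sum(1-\beta_i)\xi_i^2+|Q|\Big[|x|^2|\xi|^2-(x\cdot\xi)^2\Big]\\
+A\Big[\Big(\sum x_i^2/\beta_i\Big)\Big(\sum\beta_i\xi_i^2\Big)-(x\cdot\xi)^2\Big],
\end{multline*}
with sums over $1\le i\le n$. The two brackets are nonnegative forms, with kernels spanned by $dA$ and by $dQ$ respectively. So (i) holds. The integers $\nu_a$ are $n-k+1$ on the sphere and $k+2$ on $\partial K$.

\begin{theorem}\label{three}
The conclusions of Theorem \ref{one} hold for the exterior problem in position \textup{(b)}, for every $1\le k\le n-1$.
\end{theorem}

\subsection{Fourth example: the interior problem.}

Let $n=2$, $\beta_0=1$ and $\beta_1,\beta_2>1$. The quadrics now exchange roles. The unit disc is the region of interest, the object lies in the ellipse $D=\{Q>0\}$, and $\Sigma=\{A>0\}$. We consider
\begin{equation}\label{interior}
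R:\ L^2(D,Q^{1/2}dx)\longrightarrow L^2(\Sigma,A^{-1/2}dP),
\end{equation}
and apply Lemma \ref{complete} to $R^*$ and the family $L=L_{1,2}(t)$ on $\overline\Sigma$. This family is symmetric by \eqref{sym} and commutative by \eqref{polar}. Here $\nu=1$.

We check (i). Write a line as $x\cdot\theta=s$, so that $\xi=(-s,\theta)$. Put $B=\beta_1\theta_1^2+\beta_2\theta_2^2$, which exceeds $s^2$ on $\overline\Sigma$. A covector at $\xi$ is a vector $x\in\xi^\perp\subset\R^3$, and $e_{ij}$ has principal part $-x_i\xi_j$. So \eqref{symbols} remains valid, and $Z=L(0)-\delta L(1)$ has
\[
G=(1-s^2)\,Q(x)-\delta\,(B-s^2)\,A(x),\qquad x\in\xi^\perp .
\]
The determinant of $\sum g_ix_i^2$ on $\xi^\perp$ is a positive multiple of $g_1g_2\xi_0^2+g_0g_2\xi_1^2+g_0g_1\xi_2^2$. For $G$ this expression equals
\[
\frac{(1-s^2)(B-s^2)}{\beta_1\beta_2}\Big[(\delta\beta_1\beta_2-1)(1-\delta B)+s^2(1-\delta\beta_1)(1-\delta\beta_2)\Big].
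\]
The bracket is positive if $1/(\beta_1\beta_2)<\delta<1/\max\beta_i$. When $s^2=1$, $G$ is nonnegative of rank one. Its kernel is the point of tangency, which is the conormal to $\partial\Sigma$. As $\Sigma$ is connected, (i) follows.

We turn to (ii). With $dP=ds\,d\theta$ we have $R^*g=Q^{-1/2}g^\#$, where
\[
g^\#(x)=\int g(\theta,x\cdot\theta)\,\big(1-(x\cdot\theta)^2\big)_+^{-1/2}d\theta
\]
and $\theta$ runs over a half circle. For $g\in C^\infty(\overline\Sigma)$ this function is smooth off the unit circle, because there the zeros of $1-(x\cdot\theta)^2$ in $\theta$ are simple. We claim that near the circle
\begin{equation}\label{log}
g^\#=a\log|A|+b,\qquad a,b\in C^1 .
\end{equation}

Only the directions $\theta$ close to that of $x$ matter. With $\tau=x\cdot\theta^\perp$ their contribution is $\int_{-\tau_0}^{\tau_0}\Phi(x,\tau)(A+\tau^2)_+^{-1/2}d\tau$, where $\Phi$ is smooth and may be taken even in $\tau$. By the theorems of Whitney and Taylor,
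\[
\Phi=\Phi_0(x)+\Phi_1(x)(A+\tau^2)+\Phi_2(x,\tau)(A+\tau^2)^2
\]
with smooth $\Phi_j$. The last term contributes a $C^1$ function. For either sign of $A$,
\[
\int_{-\tau_0}^{\tau_0}(A+\tau^2)_+^{-1/2}d\tau=-\log|A|+2\log\Big(\tau_0+\sqrt{A+\tau_0^2}\Big).
\]
One integration in $A$ handles the middle term, and \eqref{log} follows.

The function $R(1_DQ^{-1/2}|A|^{-1/4})$ is bounded on $\Sigma$. By Cauchy--Schwarz, $(Rf)^2\le C\,R(Q^{1/2}|A|^{1/4}f^2)$ there. By \eqref{log}, $|A|^{1/4}1^\#$ is bounded on $D$. So \eqref{interior} is bounded.

Transposing $RL_{2,2}=LR$ by means of \eqref{sym} gives $(Lg)^\#=L_{2,2}^\dagger g^\#$. For $\psi_j=g_j^\#$ it remains to prove that
\[
\int_D\big(\psi_2L_{2,2}^\dagger\psi_1-\psi_1L_{2,2}^\dagger\psi_2\big)\,Q^{-1/2}dx=0 .
\]
By \eqref{polar}, $L_{2,2}^\dagger$ is formally symmetric for $Q^{-1/2}dx$. So the integrand is the divergence of $Q^{-1/2}G_t(\psi_2d\psi_1-\psi_1d\psi_2,\cdot)$, where $G_t$ is the principal part. The form $G_t$ does not depend on $c,d$, and the conjugations \eqref{conj} leave the coefficients smooth. Hence $G_t(dA,\cdot)/A$ and $G_t(dQ,\cdot)/Q$ are smooth.

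The flux through the ellipse $Q=\epsilon$ is therefore $O(\epsilon^{1/2})$. Near the circle, \eqref{log} gives
\[
\psi_2d\psi_1-\psi_1d\psi_2=(a_1b_2-a_2b_1)\,dA/A+O(\log^2|A|).
\]
Thus the fluxes through $A=\epsilon$ and $A=-\epsilon$ have the same limit, and they cancel. This proves (ii). The same matching of logarithms occurs in one variable in \cite{AK}.

Finally let $\beta_1\ne\beta_2$. Polarity takes $\Sigma$ to the band $\{Q(w)<0\}$ and $L$ to $L_{1,1}-\eta$. The coordinates \eqref{coords} cover a quadrant of this band, with $z_1<0$ and $z_2$ between $t_1$ and $t_2$. At the boundary $z_1=0$ the exponents of \eqref{ode} are $0$ and $1/2$, and smoothness selects the first. Parity selects the solution in $z_2$. We arrive at the following statement.

\begin{theorem}\label{four}
The interior transform \eqref{interior} is bounded, and $RR^*$ commutes with the family $L_{1,2}(t)$. If $\beta_1\neq\beta_2$, the pure joint eigenfunctions are products \eqref{product} in the variable $w$, and they form, up to scalar factors, a complete orthogonal system of eigenfunctions of $RR^*$.
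\end{theorem}

\section{The singular values of the exterior problem}

We return to the third example with $k=n-1$, and allow the $\beta_i$ to coincide. Now $c=d=n$, $\alpha=0$ and $\gamma=(n-1)/2$. We take $dP=ds\,d\theta$, with $s>0$ and $\theta\in S^{n-1}$.

\subsection{An exact formula}

The closed shell is swept out by the coordinate curves
\[
x_i(t,\omega)=\omega_i\sqrt{\mu_i(t)},\qquad 0\le t\le1,\quad\omega\in S^{n-1}.
\]
Let $u\ne0$ be a joint eigenfunction. Both exponents of \eqref{ode} at $t=1$ vanish, so there is just one solution $y$ that is bounded there and has $y(1)=1$. Every function in the joint eigenspace of $u$ is therefore $y(t)$ times a function of $\omega$. In particular
\[
u(x(t,\omega))=y(t)\,u(\omega).
\]
It follows that $y$ is bounded at $t=0$. The exponents there are $0$ and $-\gamma$, so $y(0)\neq0$.

Polarity maps $D$ onto $\Sigma$, and $P_w$ lies at distance $s=(1+|Q(w)|)^{-1/2}$ from the origin. As a function of weight $1$ in $w$, the Radon transform takes the value $s\,Ru(P_w)$. Define
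\[
\mathcal Tu(w)=|Q(w)|^{-\gamma}s\,Ru(P_w)=s^n\,Tu(P_w).
\]
By \eqref{int} and \eqref{polar}, $\mathcal T$ is an operator on $C^\infty(\overline D)$ that commutes with every $L_{n,n}(t)$. Since $ds\,d\theta=s^{n+1}(\beta_1\cdots\beta_n)^{-1/2}dw$, we also have
\[
\|Tu\|=(\beta_1\cdots\beta_n)^{-1/4}\,\|\mathcal Tu\| .
\]

Thus $\mathcal Tu$ is again $y(t)$ times a function of $\omega$, and we can read off that function at $t=0$. For $w=x(0,\omega)$ the hyperplane $P_w$ touches the unit sphere at $\omega$. By \eqref{T}, $\mathcal Tu(w)=v_{n-1}u(\omega)$, where $v_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Hence
\begin{equation}\label{eig}
\mathcal Tu=\frac{v_{n-1}}{y(0)}\,u .
\end{equation}

\subsection{The sign of $\Lambda$}

We show that $\Lambda$ changes sign at most once on $[0,1]$, and then from negative to positive. Let $\tau_1<\dots<\tau_J<0$ be the distinct $t_i$. As $t\to\infty$ we have $S,H\to0$ and $t\eta\to n$. So
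\[
\Lambda(t)=n(n+1)\,N(t)\Big/\prod_{a=1}^J(t-\tau_a)^2,
\]
with $N$ real and monic of degree $2J$. The coefficient of $(t-\tau_a)^{-2}$ in $L(t)$ is a positive multiple of $\sum U_{ij}^2$, summed over the pairs with $t_i=t_j=\tau_a$. These $U_{ij}$ generate rotations that preserve $D$ and its measure. Hence $N(\tau_a)\le0$.

Next, $\Lambda$ is positive somewhere in each interval $(\tau_a,\tau_{a+1})$. To see this, take $u$ pure and choose $x\in D$ with $u(x)\ne0$ and no vanishing coordinate. Then $E(\cdot,x)$ has a zero $z$ in that interval and a zero $z'$ in $(0,1)$. Consider the coordinate curve $x_i(t)=x_i\,(\mu_i(t)/\mu_i(z))^{1/2}$. The expression $E(z',x(t))$ is an affine function of $t$ that vanishes at $z$ and at $z'$. So the curve stays on the ellipsoid $E(z',\cdot)=0$ inside $D$.

With $\tilde y=u(x(t))$ and $\rho=|t|^{1+\gamma}(1-t)|M|^{1/2}$, equation \eqref{ode} gives
\[
(\rho\tilde y\tilde y')'=\rho\tilde y'^2+\frac{\rho\Lambda\tilde y^2}{4t(1-t)} .
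\]
The function $u^2$ is smooth in the $x_i^2$, so $\rho\tilde y\tilde y'$ tends to zero at both ends of the interval. Since $t(1-t)<0$ there and $\Lambda\not\equiv0$, we cannot have $\Lambda\le0$ throughout.

So $N$ is positive near $-\infty$ and at a point of each gap, and nonpositive at each $\tau_a$. It has at least $2J-1$ zeros in $(-\infty,\tau_J]$, counted with multiplicity. Only one zero remains, and the assertion follows.

\subsection{The size of $y(0)$}

Put $\lambda=2+\max_{[0,1]}|\Lambda|^{1/2}$. All constants below depend only on $n$ and $\beta$. With $t=\sin^2\phi$ and $Y(\phi)=y(t)$, equation \eqref{ode} becomes
\[
(\varrho Y')'=\varrho\Lambda Y,\qquad \varrho=\sin^n\phi\,\cos\phi\;M^{1/2}.
\]
Let $\kappa=(1+|\Lambda|)^{1/2}$ and $\mathcal F=(Y'^2+\kappa^2Y^2)^{1/2}$. Take $\delta=\delta_0/\lambda$ with a small constant $\delta_0$.

Integrating the equation from $0$ gives $|Y'(\phi)|\le C\lambda^2\phi\max_{[0,\phi]}|Y|$ for $\phi\le\delta$. So on $[0,\delta]$ we have $\frac12\le Y/Y(0)\le\frac32$ and $|Y'|\le C\lambda|Y(0)|$. The same reasoning applies at $\pi/2$. Therefore
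\[
\log\mathcal F(\delta)=\log|y(0)|+O(\log\lambda),\qquad\log\mathcal F(\pi/2-\delta)=O(\log\lambda).
\]
Between these two points the integral of
\[
r=1+|\varrho'/\varrho|+|\kappa'/\kappa|
\]
is $O(\log\lambda)$. Indeed $1\le\kappa\le\lambda$, and $\kappa$ is piecewise monotone with a bounded number of pieces.

Where $\Lambda\le0$ we have $\mathcal F\mathcal F'=YY'-(\varrho'/\varrho)Y'^2+\kappa\kappa'Y^2$, so $|\mathcal F'/\mathcal F|\le r$.

The set where $\Lambda>0$ is empty or an interval ending at $\pi/2$. Integrating the equation from that end shows that $Y>0$ and $Y'\le0$ on it. So $\mathcal F_1=\kappa Y-Y'$ lies between $\mathcal F$ and $\sqrt2\,\mathcal F$. Moreover
\[
\mathcal F_1'=-\kappa\mathcal F_1+Y+\kappa'Y+(\varrho'/\varrho)Y',
\]
whence $|\mathcal F_1'/\mathcal F_1+\kappa|\le r$.

On this interval $0\le\kappa-\sqrt\Lambda\le1$, and the end pieces of length $\delta$ contribute $O(1)$ to $\int\kappa$. Adding up, we find
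\[
\log|y(0)|=\int_0^{\pi/2}\sqrt{\Lambda_+}\,d\phi+O(\log\lambda).
\]
Together with \eqref{eig} this proves our last result.

\begin{theorem}\label{values}
Consider the exterior Radon transform in position \textup{(b)}, with $n\ge2$ and the norms \eqref{norms}. Every joint eigenfunction of the family $L_{n,n}(t)$ is a singular function, and these functions are complete. The singular value is
\[
\sigma=\frac{v_{n-1}}{(\beta_1\cdots\beta_n)^{1/4}}\left|\frac{y(1)}{y(0)}\right|,
\]
where $y$ is a nonzero solution of \eqref{ode} bounded on $[0,1]$. Moreover
\[
\log\sigma=-\int_0^1\sqrt{\frac{\max(\Lambda(t),0)}{4t(1-t)}}\;dt+O(\log\lambda),
\]
with a constant that depends only on $n$ and $\beta$. In particular $\sigma\ge\lambda^{-C}$ whenever $\Lambda(1)\le0$.
\end{theorem}

\section{Final comments}

The principal symbol of $L(1)$ in the exterior problem is $A\,(\sum\beta_i\xi_i^2-(x\cdot\xi)^2)$. It is negative exactly when the hyperplane through $x$ with normal $\xi$ is measured. The last assertion of Theorem \ref{values} is thus a counterpart, for individual singular functions, of Quinto's criterion for visible singularities \cite{Q2}.

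Several questions are left open. The interior problem has been treated only in the plane, and the size of the singular values only for the exterior Radon transform. We have not shown that quadrics are the only shapes with these properties. Finally, the identities \eqref{conj} do not require the quadrics to be disjoint, but our proof of completeness does. The most important case left out is cone-beam tomography with a circle of sources whose plane cuts the object.

\begin{thebibliography}{99}

\bibitem{AK} R. Al-Aifari, A. Katsevich, \emph{Spectral analysis of the truncated Hilbert transform with overlap}, SIAM J. Math. Anal. 46 (2014), 192--213.

\bibitem{APWY} N. M. Atakishiyev, G. S. Pogosyan, K. B. Wolf, A. Yakhno, \emph{Elliptic basis for the Zernike system: Heun function solutions}, J. Math. Phys. 59 (2018), 073503.

\bibitem{Ca} E. Calabi, \emph{Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. 15 (1964), 844--846.

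\bibitem{CGYZ} W. R. Casper, F. A. Gr\"unbaum, M. Yakimov, I. Zurri\'an, \emph{Reflective prolate-spheroidal operators and the adelic Grassmannian}, arXiv:2003.11616.

\bibitem{CY} W. R. Casper, M. Yakimov, \emph{Integral operators, bispectrality and growth of Fourier algebras}, J. Reine Angew. Math. 766 (2020), 151--194.

\bibitem{Co} A. M. Cormack, \emph{Representation of a function by its line integrals, with some radiological applications II}, J. Appl. Phys. 35 (1964), 2908--2913.

\bibitem{Da1} M. E. Davison, \emph{A singular value decomposition for the Radon transform in $n$-dimensional Euclidean space}, Numer. Funct. Anal. Optim. 3 (1981), 321--340.

\bibitem{Da2} M. E. Davison, \emph{The ill-conditioned nature of the limited angle tomography problem}, SIAM J. Appl. Math. 43 (1983), 428--448.

\bibitem{DG} J. J. Duistermaat, F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.

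\bibitem{ER} B. Enriquez, V. Rubtsov, \emph{Commuting families in skew fields and quantization of Beauville's fibration}, Duke Math. J. 119 (2003), 197--219.

\bibitem{FL} E. Faou, Y. Le H\'enaff, \emph{A generalized spectral concentration problem and the varying masks algorithm}, arXiv:2410.01465.

\bibitem{GGG} I. M. Gelfand, S. G. Gindikin, M. I. Graev, \emph{Selected Topics in Integral Geometry}, Amer. Math. Soc., 2003.

\bibitem{G} F. A. Gr\"unbaum, \emph{Commuting integral and differential operators and the master symmetries of the Korteweg-de Vries equation}, arXiv:2107.00688.

\bibitem{Kat} A. Katsevich, \emph{Singular value decomposition for the truncated Hilbert transform}, Inverse Problems 26 (2010), 115011.

\bibitem{Lo} A. K. Louis, \emph{Incomplete data problems in x-ray computerized tomography I}, Numer. Math. 48 (1986), 251--262.

\bibitem{LR} A. K. Louis, A. Rieder, \emph{Incomplete data problems in x-ray computerized tomography II}, Numer. Math. 56 (1989), 371--383.

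\bibitem{M1} P. Maass, \emph{The x-ray transform: singular value decomposition and resolution}, Inverse Problems 3 (1987), 729--741.

\bibitem{M2} P. Maass, \emph{Singular value decompositions for Radon transforms}, in Mathematical Methods in Tomography, Lecture Notes in Math. 1497, Springer, 1991.

\bibitem{M3} P. Maass, \emph{The interior Radon transform}, SIAM J. Appl. Math. 52 (1992), 710--724.

\bibitem{MMZ} R. K. Mishra, F. Monard, Y. Zou, \emph{The $C^\infty$-isomorphism property for a class of singularly-weighted X-ray transforms}, Inverse Problems 39 (2023), 024001.

\bibitem{Mo} F. Monard, \emph{Functional relations, sharp mapping properties and regularization of the X-ray transform on disks of constant curvature}, arXiv:1910.13691.

\bibitem{N} F. Natterer, \emph{The Mathematics of Computerized Tomography}, Wiley and Teubner, 1986.

\bibitem{Pe} R. M. Perry, \emph{On reconstructing a function on the exterior of a disk from its Radon transform}, J. Math. Anal. Appl. 59 (1977), 324--341.

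\bibitem{Q1} E. T. Quinto, \emph{Singular value decompositions and inversion methods for the exterior Radon transform and a spherical transform}, J. Math. Anal. Appl. 95 (1983), 437--448.

\bibitem{Q2} E. T. Quinto, \emph{Singularities of the X-ray transform and limited data tomography in $\R^2$ and $\R^3$}, SIAM J. Math. Anal. 24 (1993), 1215--1225.

\bibitem{Sk} E. K. Sklyanin, \emph{Separation of variables in the Gaudin model}, J. Soviet Math. 47 (1989), 2473--2488.

\bibitem{S} D. Slepian, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty IV}, Bell System Tech. J. 43 (1964), 3009--3057.

\bibitem{SV} D. Slepian, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty V}, Bell System Tech. J. 57 (1978), 1371--1430.

\bibitem{SP} D. Slepian, H. O. Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty I}, Bell System Tech. J. 40 (1961), 43--63.

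\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
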